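\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pr}{\par\vspace{3mm}\noindent [{\bf Proof}]\qquad}
\newcommand{\prend}{\hfill\rule[-2pt]{3pt}{6pt}\par\vspace{3mm}}
\newcommand{\1}{{\bf 1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CH}{{\cal H}}
\newcommand{\CK}{{\cal K}}
\newcommand{\CT}{{\cal T}}
\newcommand{\pd}{\partial}
\newcommand{\wt}{{\rm wt}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ker}{{\rm Ker}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prn}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cry}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}

\begin{document}
\title{Orbifolds by finite supergroups of vertex operator superalgebras
satisfying $C_2$-cofiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite group orbifold of a simple $C_2$-cofinite vertex operator algebra of
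CFT type is now known to be $C_2$-cofinite. Logarithmic models also arise as
kernels of odd derivations, that is, as orbifolds by finite supergroups. We
determine when such an orbifold is $C_2$-cofinite. Let a finite supergroup $G$
act on a simple $C_2$-cofinite vertex operator superalgebra $V$. We prove that
$V$ is always $C_2$-cofinite as a $V^G$-module. The algebra $V^G$ has a smallest
nonzero ideal $I$, and $V^G$ is $C_2$-cofinite if and only if $V^G/I$ is. In
particular, every simple orbifold $V^G$ is $C_2$-cofinite.

As an application, the kernel of a BRST operator on $V$ is $C_2$-cofinite if and
only if its cohomology is. An example shows that this condition can fail. The
proof rests on the Schwartz--Zippel lemma with multiplicities.
\end{abstract}

\section{Introduction}
In \cite{M1}, Miyamoto proposed $C_2$-cofiniteness, without rationality, as the
basis for the tensor product theory of vertex operator algebras. His application
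was to orbifold models $V^G$ by finite groups, and there he had to assume that
$V^G$ is $C_2$-cofinite. The tensor categories are now available \cite{H},
\cite{HLZ}, and McRae has proved that they are modular in the simple self-dual
case \cite{Mc2}. The assumption on $V^G$ has also been removed for simple
$C_2$-cofinite $V$ of CFT type, by Miyamoto \cite{M2} for solvable groups and by
Riesen \cite{R} for all finite groups (see also \cite{X}).

However, a finite group orbifold of a strongly rational algebra is again rational
\cite{CM}, \cite{Mc1}, so it never produces a logarithmic model. The basic
logarithmic example, the symplectic fermion algebra, is the kernel of an odd
derivation of square zero on a $bc$-system. This is an orbifold by a finite
\emph{supergroup}. Finite supergroups are the natural class of finite symmetries
here, since by Deligne's theorem \cite{D} they account for all finite symmetric
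tensor categories over $\C$. The $C_2$-cofiniteness of such kernels has been
proved for particular models by explicit calculation \cite{A}, \cite{AM}.

The argument for finite groups does not cover them, for two reasons. There is no
averaging projection from $V$ onto $V^G$. Moreover, Noether's finiteness theorem
is false for finite supergroups: if $Qx=\theta$ on $\C[x]\otimes\Lambda[\theta]$,
then the invariants $\C+\theta\C[x]$ are not finitely generated.

In the first part of this paper we prove a theorem for all finite supergroups.
For a subspace $U\subseteq V$, put
$C_2(U,V)=\langle u(-2)v\mid u\in U,\ v\in V\rangle$. \\

\noindent
{\bf Main Theorem} [Th.\ 4.4, Th.\ 4.5]\quad
{\it Let $V$ be a simple $C_2$-cofinite vertex operator superalgebra and $G$ a
finite supergroup of automorphisms of $V$. Then $V^G$ has a smallest nonzero ideal
$I$, and
$$\dim V/C_2(I,V)<\infty .$$
In particular, $V$ is a $C_2$-cofinite $V^G$-module. The algebra $V^G$ is
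$C_2$-cofinite if and only if $V^G/I$ is. This holds whenever $V^G$ is simple.}\\

We assume neither rationality nor self-duality, and $V$ may have negative weights.
For an ordinary finite group we have $I=V^G$, and we recover the
$C_2$-cofiniteness theorem of \cite{R}.

In the second part we give applications. The first concerns BRST operators.\\

\noindent
{\bf Theorem 5.1}\quad
{\it Let $V$ be as above and let $Q$ be a homogeneous odd derivation with $Q^2=0$.
Then $\Ker Q$ is $C_2$-cofinite if and only if $\Ker Q/QV$ is.}\\

It follows that the kernel of the supercharge is $C_2$-cofinite in every simple
$C_2$-cofinite algebra with $N=2$ supersymmetry. On the other hand, we exhibit a
kernel which is not $C_2$-cofinite, so the condition on $V^G/I$ cannot be dropped.

Three ingredients come from Riesen's paper \cite{R}: the differential equations for
partial translations, the insertion of auxiliary fields, and the argument that
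these equations have support at the origin. We adapt them to supergroups. What is
new is the replacement for Noether's theorem. We show that an $n$-point function
grows with degree $O(n)$ when any subset of its points moves to infinity. The
Schwartz--Zippel lemma, applied to the vertices of a cube, then bounds its total
degree by $O(n)$. But $C_2$-cofiniteness gives a spanning set on which this degree
is at least $n(n-1)/2$.

We do not treat screening operators with non-symmetric braiding. Nor do we settle
whether rationality implies $C_2$-cofiniteness; see \cite{DGRZ} for the present
state of that problem.

In \S 2 we introduce supergroups and their trace ideals. In \S 3 we study the
differential equations, and in \S 4 we prove the Main Theorem. The applications are
in \S 5.

\section{Fundamental concepts}
A \emph{vertex operator superalgebra} will mean a vertex superalgebra
$V=\oplus_{m\in\frac12\Z}V_m$ over $\C$ with a Virasoro element, where the
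$L(0)$-eigenspaces $V_m$ are finite dimensional and vanish for $m\ll0$. The parity
need not be determined by the weight. We write $Y(v,z)=\sum v(k)z^{-k-1}$. The word
\emph{homogeneous} refers to both weight and parity, and ideals are graded by parity.
A vertex superalgebra $B$ is $C_2$-cofinite if $C_2(B)=C_2(B,B)$ has finite
codimension.

From now on $V$ is simple. The span of the vectors $w(k)u$ for fixed $u$ is a
submodule (cf.\ \cite{DM}). Hence
$$V=\langle w(k)u\mid w\in V,\ k\in\Z\rangle
\quad\mbox{for every homogeneous } u\neq0. \eqno{(2.1)}$$

\subsection{Finite supergroups and the trace ideal}

\begin{dfn}
A {\bf finite supergroup of automorphisms} of $V$ is a pair $G=(\Gamma,W)$ of the
following kind. The space $W$ has a finite basis $Q_1,\dots,Q_d$ of odd derivations
of $V$, each homogeneous of some degree, with $Q_iQ_j+Q_jQ_i=0$ for all $i,j$. The
group $\Gamma$ is a finite group of grading-preserving automorphisms of $V$ which
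normalizes $W$. We set
$$V^G=\{v\in V\mid Wv=0,\ \gamma v=v \mbox{ for all }\gamma\in\Gamma\}.$$
\end{dfn}

Put $r=|\Gamma|$. The Hopf superalgebra $\CH=\Lambda(W)\rtimes\C\Gamma$, with $W$
primitive and $\Gamma$ group-like, acts on $V$ and on its tensor powers. We use the
Koszul sign rule throughout. Every product $u\otimes v\mapsto u(k)v$ is
$\CH$-linear. Define
$$\pi=Q_1\cdots Q_d,\qquad \Tr=\sum_{\gamma\in\Gamma}\gamma\pi,\qquad I=\Tr(V).$$
The space $\pi V$ is $\Gamma$-stable and is killed by $W$. Thus $I=(\pi V)^\Gamma$
is a graded subspace of $V^G$. We call it the {\bf trace ideal}.

\begin{lmm}
The algebra $\CH$ acts faithfully on $V$.
\end{lmm}

\pr
We first recall why $Y(\cdot,z):V\otimes V\to V((z))$ is injective (cf.\ \cite{DM}).
Suppose that $\sum_iY(u_i,z)v_i=0$. By locality, for homogeneous $a$ and large $k$,
$$(x-z)^k\sum_i\pm Y(u_i,z)Y(a,x)v_i=0$$
in $V((z))((x))$, where we may cancel $(x-z)^k$. So the kernel is a submodule for
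the action of $V$ on the second factor. The only endomorphisms of the simple module
$V$ are scalars: an odd one is the vertex operator of an odd central element, so it
has square zero and vanishes. The kernel therefore has the form $U\otimes V$, and
the creation property gives $U=0$.

It follows that the annihilator of $V$ in $\CH$ kills $V\otimes V$. Hence the matrix
coefficients of $V$ span a unital subalgebra of
$\CH^*\cong\prod_{\gamma\in\Gamma}\Lambda(W^*)$. This subalgebra separates the points
of $\Gamma$, so it contains the primitive idempotents. It maps onto the cotangent
space $(\gamma W)^*$ at each point, because no nonzero element of $\gamma W$ acts as
zero. Thus it is all of $\CH^*$.
\prend

\begin{lmm}
The space $I$ is the smallest nonzero ideal of $V^G$. In particular, $V^G$ is simple
if and only if $\1\in\pi V$.
\end{lmm}

\pr
For homogeneous $b\in V^G$ and $v\in V$ we have
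$$\Tr(b(k)v)=\pm b(k)\Tr(v),\qquad \Tr(v(k)b)=\Tr(v)(k)b. \eqno{(2.2)}$$
So $I$ is an ideal; in particular, it is stable under $L(-1)$. It is nonzero by
Lemma 2.2. If $b\neq0$, then applying $\Tr$ to (2.1) shows that $I$ is spanned by the
vectors $\Tr(w)(k)b$. Thus every nonzero ideal contains $I$. (In this argument only
the parity of $b$ needs to be homogeneous.)
\prend

\subsection{A spanning set}
We use the following spanning set of Gaberdiel and Neitzke \cite{GN}, in the form
given by Li \cite{L}.

\begin{lmm}
Let $U$ be a graded subspace with $V=U+C_2(V)$. Then $V$ is spanned by the vectors
$$x_1(-k_1)\cdots x_n(-k_n)\1,\qquad x_i\in U,\quad k_1>\cdots>k_n\geq1.
\eqno{(2.3)}$$
\end{lmm}

\pr
We recall the argument, which is not affected by signs. Li's decreasing filtration
is separated, and hence finite on each $V_m$. Its associated graded algebra is
supercommutative and is generated by $V/C_2(V)$ under a derivation $\pd$ \cite{L}.
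So it suffices to span that algebra by monomials $\pd^{j_1}a_1\cdots\pd^{j_n}a_n$ with
$a_i\in V/C_2(V)$ and distinct $j_i$. If two orders agree, we use
$$\binom{2j}{j}\pd^ja\,\pd^jb=\pd^{2j}(ab)-\sum_{i\neq j}\binom{2j}{i}
\pd^ia\,\pd^{2j-i}b .$$
This preserves $\sum j_i$. Each new monomial has either fewer factors, or the same
number of factors and a larger value of $\sum j_i^2$. So the process ends.
\prend

\section{$n$-point functions and differential equations}

\subsection{Partial translations}
Let $\psi$ be a linear functional on $V$ which vanishes on $C_2(I,V)$ and on all
weight spaces except one, say $V_N$. Since $L(-1)I\subseteq I$, we have
$$\psi(b(-k)v)=0\qquad(b\in I,\ v\in V,\ k\geq2). \eqno{(3.1)}$$
Let $E\subseteq V$ be a finite dimensional graded $\CH$-submodule, and choose $\ell$
such that $(z_1-z_2)^\ell[Y(a,z_1),Y(b,z_2)]=0$ for all $a,b\in E$. The $n$-point
function
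$$F(x_1\otimes\cdots\otimes x_n)=\psi\big(Y(x_1,z_1)\cdots Y(x_n,z_n)\1\big),
\qquad x_i\in E,$$
is the expansion of a rational function, which becomes a polynomial after
multiplication by $\prod_{i<j}(z_i-z_j)^\ell$. It is invariant, with Koszul signs,
under simultaneous permutations of the $x_i$ and the $z_i$ (cf.\ \cite{FHL}). If the
$x_i$ are homogeneous, it is homogeneous of degree $N-\sum\wt(x_i)$.

We call the factors of a tensor product \emph{slots}. For a nonempty set $K$ of slots
and $h\in\CH$, let $h^K$ be the action of $h$ on the tensor product of the slots in
$K$, the other slots being left alone. We write $\CT_K$ for the image of $\Tr^K$.

Let $1_K$ be the indicator vector of $K$. For a rational function $f(z)$, let
$\deg_Kf$ be the degree in $s$ of $f(z+s1_K)$, regarded as a rational function of $s$
over $\C(z)$.

\begin{lmm}[cf.\ \cite{R}]
If $t\in\CT_K\subseteq E^{\otimes n}$, then $\deg_KF(t)\leq0$.
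\end{lmm}

\pr
We may assume that $K=\{1,\dots,k\}$. By associativity, the translate of
$F(x_1\otimes\cdots\otimes x_n)$ has the expansion
$$\psi\Big(Y\big(Y(x_1,z_1)\cdots Y(x_k,z_k)\1,\,s\big)\,
Y(x_{k+1},z_{k+1})\cdots Y(x_n,z_n)\1\Big)$$
at $s=\infty$. Each coefficient of the inner product of $k$ fields is an $\CH$-linear
map $E^{\otimes k}\to V$. So for $t\in\CT_K$, the coefficient of each monomial in $z$
is a sum of terms $\psi(Y(b,s)v)$ with $b\in I$. By (3.1), these contain no positive
power of $s$.
\prend

\subsection{Auxiliary fields}
Let $\Theta=\{1,\dots,d\}\sqcup(\Gamma\setminus\{1\})$, and call its elements
\emph{types}. We attach a nonzero homogeneous vector $u_\theta\in\pi V$ to each type,
using Lemma 2.2.

First choose a homogeneous $a$ with $\pi a\neq0$. For $1\leq i\leq d$ put $u_i=\pi a$
and $a_i=\pm\big(\prod_{j\neq i}Q_j\big)a$, with the sign chosen so that
$$Q_ja_i=\delta_{ij}u_i .$$
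Next, for each $\gamma\neq1$ choose a homogeneous $a_\gamma\in\pi V$ such that
$u_\gamma=(1-\gamma)a_\gamma\neq0$. By (2.1), there are finite sums
$$\1=\sum_jw_{\theta,j}(k_{\theta,j})\,u_\theta\qquad(\theta\in\Theta).\eqno{(3.2)}$$
We take $E$ so large that it contains $a$ and all $w_{\theta,j}$, and that
$a_\gamma\in\pi E$ for all $\gamma\neq1$. Then every $u_\theta$ lies in $\pi E$.

For $W=0$, the next lemma corresponds to the averaging lemma of \cite{R}. The identity
used for (b) is Benson's (see \cite{F}).

\begin{lmm}
{\rm (a)} Let $v$ be a vector of any $\CH$-module, placed in a slot $0$. Then
$$v\otimes\bigotimes_{\theta\in\Theta}u_\theta\ \in\
\sum_{J\subseteq\Theta}\CT_{\{0\}\cup J}.$$
{\rm (b)} In $E^{\otimes r}$ we have
$(\pi E)^{\otimes r}\subseteq\sum_{J\neq\emptyset}\CT_J$.
\end{lmm}

\pr
(a) We may assume that $v$ has a parity. Consider
$$\sum_{J\subseteq\{1,\dots,d\}}(-1)^{d-|J|}\,\pi^{\{0\}\cup J}
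(v\otimes a_1\otimes\cdots\otimes a_d),$$
and expand each $Q_i$ as a sum over slots. By inclusion and exclusion, the terms that
remain are those in which each of the slots $1,\dots,d$ receives one of the $Q_i$.
Since $Q_ja_i=\delta_{ij}u_i$, the sum equals $\pm v\otimes u_1\otimes\cdots\otimes u_d$.
So this tensor is a sum of tensors $t$, each lying in the image of some $\pi^K$ with
$0\in K$.

For such a $t$ we have
$$t\otimes\bigotimes_{\gamma\neq1}u_\gamma
=\sum_{h\in\Gamma}h^Kt\otimes\bigotimes_{\gamma\neq1}(ha_\gamma-\gamma a_\gamma),$$
because the summand for $h\neq1$ has a zero factor. Expanding the right side gives
$$\sum_{J\subseteq\Gamma\setminus\{1\}}\pm\sum_{h\in\Gamma}h^{K\cup J}(t\otimes c_J),$$
where $c_J$ has $a_\gamma$ in the slots of $J$ and $\gamma a_\gamma$ in the others. As
$W$ kills each $a_\gamma$, the tensor $t\otimes c_J$ lies in the image of
$\pi^{K\cup J}$. Hence the term indexed by $J$ lies in $\CT_{K\cup J}$.

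(b) Index the slots by $\Gamma$ and let $c_\gamma\in\pi E$. Then
$$\sum_{h\in\Gamma}\ \bigotimes_{\gamma\in\Gamma}(h\gamma^{-1}c_\gamma-c_\gamma)=0.$$
Expand this as above. The term with $J=\emptyset$ is $\pm r\bigotimes c_\gamma$. For
$J\neq\emptyset$, a tensor whose factors lie in $\pi E$ belongs to the image of $\pi^J$,
since $W$ kills $\pi E$. So the term indexed by $J$ lies in $\CT_J$.
\prend

Let $A$ be a set of slots consisting of $2r$ slots of each type. Let
$\xi\in E^{\otimes A}$ be the tensor with $u_\theta$ in every slot of type $\theta$. The
following is a quantitative form of the support lemma in \cite{R}. We will need the
bound to be linear in $D$ and independent of the modules in the other slots.

\begin{prn}
Let $X\supseteq A$ be a finite set of slots. There is a constant $c$, depending only on
$G$ and $|X|$, with the following property.

Let $E_\sigma$ $(\sigma\in X)$ be $\CH$-modules with $E_\sigma=E$ for $\sigma\in A$, let
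$Z$ be a superspace, and let $\F\supseteq\C$ be a field. Let
$$\Phi:Z\otimes\bigotimes_{\sigma\in X}E_\sigma\longrightarrow
\F[\,y_\sigma\mid\sigma\in X\,]$$
be a linear map, and suppose that for some $D\geq1$
$$\Big(\sum_{\sigma\in K}\frac{\pd}{\pd y_\sigma}\Big)^{D}\Phi(t)=0
\qquad(\emptyset\neq K\subseteq X,\ t\in\CT_K).\eqno{(3.3)}$$
Then $\deg\Phi(t\otimes\xi)\leq cD$ for all
$t\in Z\otimes\bigotimes_{\sigma\notin A}E_\sigma$.
\end{prn}

\pr
Call a family $\CK$ of subsets of $X$ \emph{good} if it has one of two forms:
\begin{itemize}
\item[(a)] $\CK=\{\{\sigma\}\cup J\mid J\subseteq A_0\}$, where $A_0\subseteq A$
consists of one slot of each type and $\sigma\in X\setminus A_0$;
\item[(b)] $\CK$ consists of the nonempty subsets of an $r$-element subset of $A$.
\end{itemize}
Write $p_\sigma=\pd/\pd y_\sigma$ and
$f_\CK=\prod_{K\in\CK}\big(\sum_{\sigma\in K}p_\sigma\big)$. If $\CK$ is good, then
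$t\otimes\xi\in\sum_{K\in\CK}\CT_K$ by Lemma 3.2. So $f_\CK^D$ kills
$\Phi(t\otimes\xi)$.

We claim that the polynomials $f_\CK$ have no common zero $\lambda\neq0$ in $\C^X$.
Suppose first that every type has a slot in $A$ at which $\lambda$ vanishes. Form $A_0$
from such slots and choose $\sigma$ with $\lambda_\sigma\neq0$. For the family (a),
every factor of $f_\CK(\lambda)$ equals $\lambda_\sigma$. In the remaining case
$\lambda$ is nonzero on $2r$ slots of $A$. Choose a real line through $0$ in $\C$ which
avoids these $2r$ numbers. At least $r$ of them lie on one side, and no nonempty sum of
those vanishes. So a family (b) has $f_\CK(\lambda)\neq0$, and the claim holds.

Let $q$ be the number of good families and let $\mathfrak m$ be the ideal generated by
the $p_\sigma$. By the Nullstellensatz, $\mathfrak m^e\subseteq(f_\CK)_\CK$ for some
$e$. Then $\mathfrak m^{eqD}\subseteq(f_\CK^D)_\CK$, and we may take $c=eq$.
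\prend

\section{$C_2$-cofiniteness of orbifolds}

\subsection{A linear bound on the degree}
We now drop the hypothesis $t\in\CT_K$ from Lemma 3.1, at a cost which is linear in $n$.
The poles among the $n$ given points have total order proportional to $n^2$, so we must
avoid clearing them. For this reason we use two copies of $\xi$.

\begin{prn}
There is a constant $C$, independent of $N$ and $\psi$, such that
$$\deg_SF(x)\leq Cn$$
for all $n\geq1$, $x\in E^{\otimes n}$ and $S\subseteq\{1,\dots,n\}$.
\end{prn}

\pr
We may assume that $S\neq\emptyset$. The constants $c_0,c_1,c_2$ below depend only on
$G$ and $\ell$. Let $A'$ be a second copy of $A$, and give the slots
$\sigma\in A\sqcup A'$ the variables $y_\sigma$. Put
$$P=\prod_{\sigma,i}(y_\sigma-z_i)^\ell\prod_{\sigma<\sigma'}(y_\sigma-y_{\sigma'})^\ell,
\qquad R(t)=P\cdot F(t)$$
for $t\in E^{\otimes n}\otimes E^{\otimes A}\otimes E^{\otimes A'}$. Then
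$\deg P\leq c_0n$, and $R(t)$ is a polynomial in $y$ over $\C(z)$. By Lemma 3.1, for every
nonempty set $K$ of slots,
$$\deg_KR(t)\leq c_0n\qquad(t\in\CT_K).\eqno{(4.1)}$$

{\it Step 1.} Apply Proposition 3.3 to $\Phi=R$, with $X=A\sqcup A'$, $Z=E^{\otimes n}$
and $\F=\C(z)$, placing $\xi$ in $A'$. The hypothesis (3.3) follows from (4.1). We
obtain a bound on the total degree in $y$:
$$\deg_yR(t\otimes\xi)\leq c_1n\qquad
\mbox{for all }t\in E^{\otimes n}\otimes E^{\otimes A}.\eqno{(4.2)}$$

{\it Step 2.} Let $\F$ be the field of rational functions in $z$ and in the $y_\sigma$ with
$\sigma\in A'$. After replacing $z$ by $z+s1_S$, the function $R(t\otimes\xi)$ is a
polynomial in the $y_\sigma$, $\sigma\in A$, with coefficients in $\F(s)$. Split each
coefficient into a polynomial in $s$ and a function of negative degree in $s$. This gives a
decomposition, linear in $t$,
$$R(t\otimes\xi)\big|_{z\to z+s1_S}=\Phi(t)+\Psi(t),\qquad
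\Phi(t)\in\F[\,s,y_\sigma\mid\sigma\in A\,].$$
Regard $E^{\otimes S}$ as a single slot $0$ with variable $s$. Put $X=\{0\}\sqcup A$, and let
$Z$ be the product of the remaining $n-|S|$ factors of $E^{\otimes n}$.

Let $\emptyset\neq K\subseteq X$. By (4.2), $\Psi(t)$ has degree at most $c_1n$ in $y$, and
its coefficients have negative degree in $s$. Hence $\deg_K\Psi(t)\leq c_1n$ for every $t$.
Together with (4.1), this gives
$$\deg_K\Phi(t)\leq\max(c_0,c_1)\,n\qquad(t\in\CT_K).$$
Proposition 3.3 now shows that $\deg\Phi(x\otimes\xi)\leq c_2n$. Since $\Psi$ has negative
degree in $s$ and $P$ is a polynomial, we conclude that
$$\deg_SF(x\otimes\xi\otimes\xi)\leq c_2n.\eqno{(4.3)}$$

{\it Step 3.} We remove the auxiliary fields. For each $\sigma\in A\sqcup A'$, of type
$\theta$, insert one of the vectors $w_{\theta,j}$ of (3.2) at a new point $y'_\sigma$. Let $w$
be the tensor product of these vectors. Applying (4.3) to $x\otimes w$, with the same set $S$,
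gives
$$\deg_SF(x\otimes w\otimes\xi\otimes\xi)\leq c_2(n+2|A|).$$
By (3.2) and associativity, $F(x)$ is a linear combination of iterated Laurent coefficients of
these functions along the diagonals $y'_\sigma=y_\sigma$. Translation by $s1_S$ does not move
$y_\sigma$ or $y'_\sigma$. So these Laurent coefficients can be taken term by term in the
expansion at $s=\infty$, and they do not raise the degree in $s$. Thus $C=c_2(1+2|A|)$ works.
\prend

To pass from the partial degrees to the total degree, we use the Schwartz--Zippel lemma with
multiplicities, due to Dvir, Kopparty, Saraf and Sudan \cite{DKSS}. It states that for a
nonzero polynomial $g$ in $n$ variables and a finite set $\Omega\subseteq\C$,
$$\sum_{e\in\Omega^n}{\rm mult}_e(g)\leq|\Omega|^{n-1}\deg g,\eqno{(4.4)}$$
where ${\rm mult}_e(g)$ is the order of vanishing of $g$ at $e$.

\begin{lmm}
Let $f\neq0$ be a homogeneous rational function of $z_1,\dots,z_n$ with poles only on the
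diagonals $z_i=z_j$. Then $\deg_Sf\geq\frac12\deg f$ for some $S\subseteq\{1,\dots,n\}$.
\end{lmm}

\pr
Write $f=g/\Delta$, where $\Delta=\prod_{i<j}(z_i-z_j)^k$ and $g$ is a homogeneous polynomial.
From $g(z+se)=s^{\deg g}g(e+z/s)$ we get
$$\deg_Sg=\deg g-{\rm mult}_{1_S}(g).$$
By (4.4) with $\Omega=\{0,1\}$, the mean of $\deg_Sg$ over all $2^n$ subsets is at least
$\frac12\deg g$. Each pair $\{i,j\}$ is separated by exactly half of the subsets, so the mean of
$\deg_S\Delta$ equals $\frac12\deg\Delta$. Hence the mean of $\deg_Sf$ is at least
$\frac12\deg f$.
\prend

Combining the last two results, we have:

\begin{cry}
If $n\geq1$, the vectors $x_i\in E$ are homogeneous and
$F(x_1\otimes\cdots\otimes x_n)\neq0$, then $N-\sum_i\wt(x_i)\leq2Cn$.
\end{cry}

\subsection{Proof of the Main Theorem}

\begin{thm}
If $V$ is simple and $C_2$-cofinite, then $\dim V/C_2(I,V)<\infty$.
\end{thm}

\pr
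Choose $E$ as in \S 3.2, and so large that $V=E+C_2(V)$. Let $m\geq0$ be an upper bound for
the weights in $E$. The subspace $C_2(I,V)$ is graded. Suppose that it does not contain $V_N$,
where $N>0$, and choose $\psi\neq0$ as in \S 3.1.

By Lemma 2.4, $\psi$ is nonzero on a vector (2.3) with $n\geq1$ and homogeneous $x_i\in E$.
This value is a coefficient of $F(x_1\otimes\cdots\otimes x_n)$, which is therefore nonzero. By
Corollary 4.3,
$$\frac{n(n-1)}2\ \leq\ \sum_{i=1}^n(k_i-1)\ =\ N-\sum_{i=1}^n\wt(x_i)\ \leq\ 2Cn .$$
Hence $n\leq4C+1$ and $N\leq(4C+1)(2C+m)$.
\prend

\begin{thm}
Let $V$ be simple and $C_2$-cofinite, and put $B=V^G$. The natural surjection
$$B/C_2(B)\longrightarrow(B/I)/C_2(B/I)$$
has finite dimensional kernel. Thus $B$ is $C_2$-cofinite if and only if $B/I$ is. In particular,
$B$ is $C_2$-cofinite if it is simple.
\end{thm}

\pr
The kernel is the image of $I$ in $B/C_2(B)$. By (2.2), $\Tr$ maps $C_2(I,V)$ into $C_2(B)$.
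So the kernel is a quotient of $V/C_2(I,V)$, and Theorem 4.4 applies. If $B$ is simple, then
$B/I=0$ by Lemma 2.3.
\prend

\section{Applications}
In this section $V$ is simple and $C_2$-cofinite.

\subsection{Kernels of BRST operators}

\begin{thm}
Let $Q$ be a homogeneous odd derivation of $V$ with $Q^2=0$. Then $\Ker Q$ is $C_2$-cofinite if
and only if $H(V,Q)=\Ker Q/QV$ is.
\end{thm}

\pr
We may assume that $Q\neq0$. Apply Theorem 4.5 with $\Gamma=1$ and $W=\C Q$, so that $I=QV$.
\prend

\begin{cry}
Suppose that the Virasoro element of $V$ belongs to an $N=2$ superconformal algebra with
supercurrents $G^\pm$ and current $J$. Then the kernel of $Q=G^+(0)$ is $C_2$-cofinite.
\end{cry}

\pr
We have $Q^2=0$ and $[Q,G^-(1)]=2L(0)-J(0)$. So $H(V,Q)$ is a subquotient of the generalized
kernel of $2L(0)-J(0)$. In Lemma 2.4, take for the $x_i$ a finite set of homogeneous generalized
eigenvectors of $J(0)$. Then the vector (2.3) has generalized eigenvalue
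$$2\sum_i(k_i-1)+O(n)$$
for $2L(0)-J(0)$. Since $\sum(k_i-1)\geq n(n-1)/2$, this vanishes for only finitely many of the
vectors (2.3). Hence $H(V,Q)$ is finite dimensional, and Theorem 5.1 applies.
\prend

Here $Q$ raises weights by $\frac12$. So if $V$ has no negative weights and $Q\neq0$, then
$\1\notin QV$, and the $C_2$-cofinite algebra $\Ker Q$ is not simple.

The next example shows that the theorem for finite groups does not extend to finite supergroups
without a condition.

\begin{prn}
There are a simple $C_2$-cofinite $V$ and a weight-preserving odd derivation $Q$ with $Q^2=0$
such that $\Ker Q$ is not $C_2$-cofinite.
\end{prn}

\pr
Let $V=V_L\otimes{\cal E}$, where $L=\sqrt2\,\Z^3$ and ${\cal E}$ is the $bc$-system with
$\wt(b)=1$ and $\wt(c)=0$. The current $J=(1,\sqrt2,\sqrt{-3})\in\C^3$ satisfies $(J,J)=0$, and
$(J,\alpha)\neq0$ for $0\neq\alpha\in L$. Put $Q=(J\otimes c)(0)$. Then $Q^2=0$ and
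$[Q,b(0)]=J(0)$. So every summand of $V$ with nonzero lattice charge is acyclic.

Choose $h\in\C^3$ with $(h,J)=0$ and $(h,h)=1$. The summand of charge zero is $M\otimes U$,
where $M$ is the Heisenberg algebra generated by $h$, and $U$ is generated by $h^\perp$, $b$ and
$c$. The operator $Q$ acts only on $U$, so $H(V,Q)=M\otimes H(U,Q)$. The weight zero space of $U$
is spanned by $\1$ and $c$, and $Q$ kills both. Hence $\1$ is nonzero in $H(U,Q)$. It is also
nonzero modulo $C_2(H(U,Q))$, which lies in positive weights. Since $M/C_2(M)=\C[h]$, the algebra
$H(V,Q)$ is not $C_2$-cofinite. It is a quotient of $\Ker Q$.
\prend

\subsection{Modules of orbifold models}
Finally, assume that $B=V^G$ is purely even, contains the Virasoro element and has nonnegative
integer weights.

\begin{thm}
Up to isomorphism, $B$ has only finitely many irreducible $\Z_{\geq0}$-graded weak modules on
which $I$ acts nontrivially. If $B$ is simple and self-contragredient, then its
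grading-restricted generalized modules form a modular tensor category, not necessarily
semisimple.
\end{thm}

\pr
By Theorem 4.4 and (2.2), the vectors $b(-2)v$ with $b,v\in I$ span a subspace of finite
codimension in $I$. In Zhu's algebra $A(B)$ \cite{Z}, such a homogeneous vector equals a sum of
elements of $I$ of lower weight. By induction on the weight, the image $\bar I$ of $I$ in $A(B)$
is finite dimensional.

A simple $A(B)$-module which is not killed by $\bar I$ is a quotient of the left module $\bar I$,
so there are finitely many of them. The other simple modules are those of
$A(B)/\bar I=A(B/I)$. Under Zhu's correspondence they give the irreducible modules of $B/I$. This
proves the first assertion.

By Theorem 4.5 of \cite{Mc2}, the grading-restricted generalized modules of a simple,
self-contragredient, $\Z_{\geq0}$-graded, $C_2$-cofinite vertex operator algebra form a modular
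tensor category. The second assertion therefore follows from our Theorem 4.5.
\prend

\end{document}
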